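\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sleep}{\mathfrak{s}}
\newcommand{\instr}{\mathfrak{t}}
\newcommand{\lft}{{\leftarrow}}
\newcommand{\rgt}{{\rightarrow}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the diffusive bounds \\ for activated random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asselah, Rolla and Schapira that the critical density $\zeta_c$ of symmetric activated random walks on $\Z$ is of order $\sqrt{\lambda}$ for small sleep rate $\lambda$.
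The proof yields $\sqrt{\lambda/(2+\lambda)} \le \zeta_c \le e\sqrt{\lambda/2}$ for every $\lambda>0$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the Activated Random Walk model on $\Z$, every walk is either active or sleeping.
An active walk jumps at rate $1$ to a uniformly chosen neighboring site and, when it is alone at its site, falls asleep at rate $\lambda$.
A sleeping walk does not move, and becomes active again as soon as another walk joins it.

The long-time behavior depends on how the initial density compares with a \emph{critical density} $\zeta_c(\lambda)$.
Below $\zeta_c$ the system \emph{fixates}, meaning that the state of each site is eventually constant.
Above $\zeta_c$ it \emph{stays active}.

Rolla and Sidoravicius~\cite{RS12} proved that $\zeta_c>0$, and the bound $\zeta_c\le 1$ holds in every dimension~\cite{AG10,She10}.
Basu, Ganguly and Hoffman~\cite{BGH18} showed that $\zeta_c\to0$ as $\lambda\to0$, and Asselah, Rolla and Schapira~\cite{ARS22} found the correct order, which is $\sqrt{\lambda}$.
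Later it was shown that $\zeta_c<1$ for every $\lambda$, on $\Z$ in~\cite{HRR23} and in higher dimensions in~\cite{AFG24}.
Hoffman, Johnson and Junge~\cite{HJJ24} identified $\zeta_c$ with the limiting density of the driven-dissipative model on an interval, and further asymptotic bounds were obtained by Kaufman and Meisel~\cite{KM25}.

The purpose of this note is to give a simpler proof of the main theorem of~\cite{ARS22}, in the following explicit form.

\begin{theorem}
\label{thm:main}
For every $\lambda>0$,
\begin{equation}
\label{eq:main}
\sqrt{\frac{\lambda}{2+\lambda}} \;\le\; \zeta_c(\lambda) \;\le\; e\,\sqrt{\frac{\lambda}{2}} .
\end{equation}
\end{theorem}

In particular, $\frac12\min\{\sqrt{\lambda},1\}\le\zeta_c(\lambda)\le 2\sqrt{\lambda}$ for all $\lambda>0$.
The minimum cannot be removed, since $\zeta_c\le1$; accordingly, the published version of~\cite{ARS22} states the two-sided bound for small $\lambda$.

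As in~\cite{BGH18,ARS22}, the upper bound comes from an exponential moment in finite volume.
Run the dynamics in $V_n=\{1,\dots,n\}$, deleting the walks that jump out, and let $S(V_n)$ be the number of walks that end up sleeping in $V_n$.

\begin{theorem}
\label{thm:moment}
For all $\lambda>0$ and $n\ge1$, and every initial configuration consisting of $N$ active walks in $V_n$,
\begin{equation}
\label{eq:moment}
\E\big[e^{2S(V_n)}\big] \le (N+1)(n+1)\exp\big(e\sqrt{2\lambda}\,(n+1)\big).
\end{equation}
\end{theorem}

The proof is a first-moment computation.
We record the last instruction used at each site: a jump to the left, a jump to the right, or an attempt to sleep.
This gives a word of length $n$ in the letters $\lft,\rgt,\sleep$, with one letter $\sleep$ for each sleeping walk.
In \S\ref{sec:word} we show that a given word with $k$ letters $\sleep$ occurs with probability at most $(N+1)(2\lambda)^k$.
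In \S\ref{sec:moment} we observe that the pattern $\rgt\,\lft$ never occurs, which leaves only about $n^{2k+1}/(2k+1)!$ such words.
The product of these two quantities is exponentially small once $k/n$ exceeds a constant times $\sqrt{\lambda}$.

The idea of a union bound over solutions of the mass balance equations is due to~\cite{BGH18}.
There and in~\cite{ARS22} it is applied to overlapping blocks with colored walks, and the main work in~\cite{ARS22} is a drift estimate for the dynamics inside one block.
Solving the equations site by site from left to right, so that the solutions branch, is the idea behind the layer percolation of~\cite{HJJ24}, where it is also used to recover $\zeta_c<1$ for small $\lambda$.
That last exits cannot form a cycle is a classical fact, familiar from rotor-router walks~\cite{HLMPPW08}.
Our contribution is to impose this constraint in the union bound.
Once this is done, no blocks are needed, and the only probabilistic input is the mean of a geometric variable.

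The lower bound in~\eqref{eq:main} is not new: it is the one-dimensional case of~\cite[Lemma~4]{KM25}, which is proved there with the weak stabilization technique of Stauffer and Taggi~\cite{ST18}.
In \S\ref{sec:lower} we give a direct version of that argument by following one tagged walk.
It replaces the trapping procedure of~\cite{RS12} and the estimates for conditioned walks used in~\cite{ARS22}.

\section{Definitions and main tools}
\label{sec:definitions}

Here we recall the site-wise representation, state the two standard facts that we use without proof, and deduce the upper bound in Theorem~\ref{thm:main} from Theorem~\ref{thm:moment}.
Details on the construction can be found in~\cite[\S2]{Rol20}.

\subsubsection*{Site-wise representation}

Write $\N=\{0,1,2,\dots\}$.
In a configuration, each site is empty, or holds one sleeping walk, or holds one or more active walks.
In the last case the site is \emph{unstable}.
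Initial configurations contain only active walks, and $\eta(x)\in\N$ denotes the number of walks initially at $x$.

Each site $x$ carries a stack of instructions $\instr^{x,1},\instr^{x,2},\dots$.
The instructions are independent of each other and of $\eta$, and take the values $\lft$, $\rgt$, $\sleep$ with probabilities
\[
\frac{1}{2(1+\lambda)},\qquad \frac{1}{2(1+\lambda)},\qquad \frac{\lambda}{1+\lambda}.
\]
To \emph{topple} an unstable site $x$ is to execute the first unused instruction in its stack.
An arrow moves one walk from $x$ to the indicated neighbor, waking any walk that sleeps there.
The instruction $\sleep$ puts the walk at $x$ to sleep if it is alone, and has no effect otherwise.
Only unstable sites are ever toppled.

\subsubsection*{The Abelian property and the phase transition}

Let $V\subseteq\Z$ be finite.
To \emph{stabilize} $V$, we topple sites of $V$ until none of them is unstable, deleting the walks that leave $V$.
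The \emph{Abelian property}~\cite{RS12} states that, almost surely, this takes finitely many steps in whatever order it is done, and that neither the final configuration nor the number $m_V(x)$ of topplings at each site $x$ depends on the order.
The final configuration has the same law as in the continuous-time dynamics in $V$.
Moreover, the \emph{odometer} $m_V$ is non-decreasing in $V$.
We set $m=\sup_V m_V$.

The critical density is the same for all translation-ergodic initial laws~\cite{RSZ19}, so we may take the $\eta(x)$ to be i.i.d.\ Poisson variables of mean $\zeta$.
The second fact we need is the usual description of the two phases~\cite{RS12}: almost surely,
\begin{equation}
\label{eq:phases}
m(0)<\infty \ \text{ if } \zeta<\zeta_c,
\qquad\qquad
m(0)=\infty \ \text{ if } \zeta>\zeta_c .
\end{equation}

\subsubsection*{From finite volume to the upper bound}

Let $0<\zeta<\zeta_c$, and let $N$ be the initial number of walks in $V_n$.
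Walks can leave $V_n$ only from its endpoints, so
\[
N-m(1)-m(n)\le S(V_n)\le N .
\]
Both $m(1)$ and $m(n)$ have the law of $m(0)$, which is finite by~\eqref{eq:phases}.
Hence $S(V_n)/n\to\zeta$ in probability.
Averaging~\eqref{eq:moment} over $\eta$ and using Jensen's inequality, we also have
\[
2\,\E S(V_n)\le e\sqrt{2\lambda}\,(n+1)+\log\big[(\zeta n+1)(n+1)\big].
\]
Fatou's lemma now gives $\zeta\le e\sqrt{\lambda/2}$.
As $\zeta<\zeta_c$ was arbitrary, the upper bound in~\eqref{eq:main} follows.

\section{Single-word estimate}
\label{sec:word}

In this section and the next, $\eta$ is a fixed configuration of $N$ active walks in $V=V_n$.
It is convenient to begin every stack with a dummy instruction $\instr^{x,0}=\lft$, which is never executed.
Define the word $W=W_1\cdots W_n$ by
\[
W_x=\instr^{x,m_V(x)}.
\]
So $W_x$ is the last instruction used at $x$, or $\lft$ if $x$ is never toppled.

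A site $x$ ends up with a sleeping walk if and only if $W_x=\sleep$.
Indeed, if $W_x=\sleep$, then $x$ is occupied after its last toppling and no walk leaves it afterwards.
If $W_x\ne\sleep$, then no walk sleeps at $x$ just after its last toppling (or initially, if there is none), and no walk can fall asleep there later.

For $u\in\N$, let $L_x(u)$ and $R_x(u)$ be the numbers of instructions $\lft$ and $\rgt$ among $\instr^{x,1},\dots,\instr^{x,u}$.
The number of walks that leave $V$ on the left is then $L=L_1(m_V(1))$.

\begin{proposition}
\label{prop:word}
If $w\in\{\lft,\rgt,\sleep\}^n$ has $k$ letters $\sleep$, then for every $\ell\in\N$,
\[
\Pb\big(W=w,\ L=\ell\big)\le(2\lambda)^k .
\]
\end{proposition}

\begin{proof}
Define the deterministic integers
\[
c_x=\ell-\sum_{1\le y<x}\big(\eta(y)-\1_{w_y=\sleep}\big),\qquad x=1,\dots,n.
\]
On the event $\{W=w,\,L=\ell\}$, the numbers $u_x=m_V(x)$ satisfy
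\begin{equation}
\label{eq:system}
\instr^{x,u_x}=w_x
\qquad\text{and}\qquad
L_x(u_x)=R_{x-1}(u_{x-1})+c_x
\end{equation}
for $x=1,\dots,n$, where the term $R_0(u_0)$ is read as $0$.
For $x=1$ the second equation says that $L=\ell$.
For $x>1$ it is the mass balance of $\{1,\dots,x-1\}$: this set receives $L_x(u_x)$ walks, loses $\ell+R_{x-1}(u_{x-1})$ walks, and ends with one walk for each of its letters $\sleep$.

We bound the expected number of solutions of~\eqref{eq:system}.
For $j\ge0$, the positions $u$ with $L_x(u)=j$ form a stretch of the stack at $x$, which starts at the $j$-th $\lft$ (the dummy if $j=0$) and stops just before the next $\lft$.
This stretch contains exactly one $\lft$.
The numbers of $\rgt$ and of $\sleep$ in it are geometric variables, with means
\[
\frac{\Pb(\instr^{x,1}=\rgt)}{\Pb(\instr^{x,1}=\lft)}=1
\qquad\text{and}\qquad
\frac{\Pb(\instr^{x,1}=\sleep)}{\Pb(\instr^{x,1}=\lft)}=2\lambda .
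\]
For $j<0$ there are no such positions.
Thus, with $\mu(\lft)=\mu(\rgt)=1$ and $\mu(\sleep)=2\lambda$, we have for every $j\in\Z$
\begin{equation}
\label{eq:stretch}
\E\,\#\big\{u\in\N:\ \instr^{x,u}=w_x,\ L_x(u)=j\big\}\le\mu(w_x).
\end{equation}

Let $Z_x$ be the number of tuples $(u_1,\dots,u_x)\in\N^x$ that satisfy~\eqref{eq:system} at sites $1,\dots,x$, with $Z_0=1$, and let $\F_x$ be the $\sigma$-field generated by the stacks at these sites.
The tuples counted by $Z_{x-1}$ are determined by $\F_{x-1}$, and so is the value $j=R_{x-1}(u_{x-1})+c_x$ that each of them prescribes for $L_x(u_x)$.
The stack at $x$ is independent of $\F_{x-1}$, so applying~\eqref{eq:stretch} to each tuple gives
\[
\E[Z_x\mid\F_{x-1}]\le\mu(w_x)\,Z_{x-1}.
\]
Therefore $\Pb(W=w,\,L=\ell)\le\Pb(Z_n\ge1)\le\E Z_n\le\prod_x\mu(w_x)=(2\lambda)^k$.
\end{proof}

\section{Proof of the exponential moment}
\label{sec:moment}

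To prove Theorem~\ref{thm:moment} we sum Proposition~\ref{prop:word} over words.
Summing over all of them would give nothing, since there are already $2^n$ words with no letter $\sleep$.
But few words can actually occur.

\begin{lemma}
\label{lem:pattern}
There is no $x\in\{1,\dots,n-1\}$ with $W_x=\rgt$ and $W_{x+1}=\lft$.
\end{lemma}

\begin{proof}
Fix an order of topplings that stabilizes $V$, and suppose that $W_x=\rgt$.
The last toppling of $x$ makes $x+1$ unstable, so $x+1$ is toppled afterwards.
If the last toppling of $x+1$ sent a walk to $x$, then $x$ would have to be toppled once more, which is a contradiction.
\end{proof}

On the event $\{S(V)=k\}$, the word $W$ therefore has the form
\[
\lft^{a_0}\,\rgt^{b_0}\ \sleep\ \lft^{a_1}\,\rgt^{b_1}\ \sleep\ \cdots\ \sleep\ \lft^{a_k}\,\rgt^{b_k},
\]
where the $2k+2$ exponents are non-negative integers with sum $n-k$.
For $0\le k\le n$, the number of such words is
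\[
\binom{n+k+1}{2k+1}
=\frac{n+1}{(2k+1)!}\prod_{i=1}^k\big((n+1)^2-i^2\big)
\le\frac{(n+1)^{2k+1}}{(2k)!}.
\]
Since $L\in\{0,\dots,N\}$, Proposition~\ref{prop:word} gives
\[
\Pb\big(S(V)=k\big)\le(N+1)(n+1)\,\frac{\big(\sqrt{2\lambda}\,(n+1)\big)^{2k}}{(2k)!}.
\]
Multiply by $e^{2k}$, sum over $k$, and use $\sum_k t^{2k}/(2k)!\le e^t$ with $t=e\sqrt{2\lambda}\,(n+1)$.
This yields~\eqref{eq:moment} and proves Theorem~\ref{thm:moment}.

\section{Diffusive lower bound}
\label{sec:lower}

For a finite set $V$ and $x\in V$, let $q_V(x)$ be the probability that a single walk, started at $x$ with no other walks present, falls asleep at $x$ without having left $V$.

\begin{lemma}
\label{lem:tagged}
For every initial configuration, the probability that stabilizing $V$ leaves a sleeping walk at $x$ is at least $\Pb\big(m_V(x)\ge1\big)\,q_V(x)$.
\end{lemma}

\begin{proof}
By the Abelian property we may choose the order of topplings.
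First topple the leftmost unstable site of $V$ repeatedly, stopping as soon as $x$ is unstable or $V$ is stabilized.
If $m_V(x)\ge1$, we stop for the first reason, and we then tag one of the active walks at $x$.
Until the tagged walk falls asleep or leaves $V$, we continue as follows.
\begin{enumerate}
\item[(a)] If some untagged walk in $V$ is active, topple the leftmost site holding such a walk.
If the instruction is an arrow, it is an untagged walk that moves.
\item[(b)] Otherwise, topple the site of the tagged walk.
\end{enumerate}
A step of type (a) neither moves the tagged walk nor puts it to sleep, because $\sleep$ has no effect at a site with two or more walks.
At a step of type (b) the tagged walk is alone at its site, since any companion would be active.
So it obeys the instruction, whether this is an arrow or $\sleep$.

Each step reads an unused instruction, and both the site and the type of the step are decided before reading it.
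Also, there are almost surely finitely many steps.
Hence, conditionally on everything up to the tagging, the tagged walk behaves exactly like a single walk started at $x$, and it falls asleep at $x$ with probability $q_V(x)$.
This can only happen at a step of type (b), when no other walk in $V$ is active, so at that moment $V$ is stabilized.
\end{proof}

Now let $\zeta>\zeta_c$, take $\eta$ i.i.d.\ Poisson of mean $\zeta$, and write $B_r=\{-r,\dots,r\}$.
Both factors in Lemma~\ref{lem:tagged} are non-decreasing in $V$.
For $n>2r$ there are $n-2r$ sites $x$ with $x+B_r\subseteq V_n$, so by translation invariance
\[
\zeta n\ge\E S(V_n)\ge(n-2r)\,\Pb\big(m_{B_r}(0)\ge1\big)\,q_{B_r}(0).
\]
Divide by $n$, and let $n\to\infty$ and then $r\to\infty$.
By~\eqref{eq:phases}, $\Pb(m_{B_r}(0)\ge1)\to1$.
So $\zeta$ is at least the probability that a single walk on $\Z$ falls asleep at its starting point.
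Summing over the number $2j$ of jumps that the walk makes, and using $\sum_j\binom{2j}{j}(z/2)^{2j}=(1-z^2)^{-1/2}$ with $z=\frac{1}{1+\lambda}$, we get
\[
\zeta\ge\frac{\lambda}{1+\lambda}\sum_{j\ge0}\binom{2j}{j}\Big(\frac{1}{2(1+\lambda)}\Big)^{2j}
=\frac{\lambda}{\sqrt{(1+\lambda)^2-1}}
=\sqrt{\frac{\lambda}{2+\lambda}}.
\]
Letting $\zeta\downarrow\zeta_c$ gives the lower bound in~\eqref{eq:main} and completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{HLM+08}

\bibitem[AFG24]{AFG24}
A.~Asselah, N.~Forien and A.~Gaudilli\`ere.
The critical density for activated random walks is always less than 1.
\emph{Ann. Probab.} 52 (2024). arXiv:2210.04779.

\bibitem[AG10]{AG10}
G.~Amir and O.~Gurel-Gurevich.
On fixation of activated random walks.
\emph{Electron. Commun. Probab.} 15 (2010), 119--123.

\bibitem[ARS22]{ARS22}
A.~Asselah, L.~T.~Rolla and B.~Schapira.
Diffusive bounds for the critical density of activated random walks.
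\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 19 (2022), 457--465. arXiv:1907.12694.

\bibitem[BGH18]{BGH18}
R.~Basu, S.~Ganguly and C.~Hoffman.
Non-fixation for conservative stochastic dynamics on the line.
\emph{Comm. Math. Phys.} 358 (2018), 1151--1185.

\bibitem[HJJ24]{HJJ24}
C.~Hoffman, T.~Johnson and M.~Junge.
The density conjecture for activated random walk.
arXiv:2406.01731 (2024).

\bibitem[HLM+08]{HLMPPW08}
A.~E.~Holroyd, L.~Levine, K.~M\'esz\'aros, Y.~Peres, J.~Propp and D.~B.~Wilson.
Chip-firing and rotor-routing on directed graphs.
In \emph{In and Out of Equilibrium 2}, Progr. Probab. 60, Birkh\"auser (2008), 331--364.

\bibitem[HRR23]{HRR23}
C.~Hoffman, J.~Richey and L.~T.~Rolla.
Active phase for activated random walk on $\Z$.
\emph{Comm. Math. Phys.} 399 (2023). arXiv:2009.09491.

\bibitem[KM25]{KM25}
H.~Kaufman and J.~Meisel.
Asymptotic behavior of the critical density of activated random walk.
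arXiv:2512.00720 (2025).

\bibitem[Rol20]{Rol20}
L.~T.~Rolla.
Activated random walks on $\Z^d$.
\emph{Probab. Surv.} 17 (2020), 478--544.

\bibitem[RS12]{RS12}
L.~T.~Rolla and V.~Sidoravicius.
Absorbing-state phase transition for driven-dissipative stochastic dynamics on $\Z$.
\emph{Invent. Math.} 188 (2012), 127--150.

\bibitem[RSZ19]{RSZ19}
L.~T.~Rolla, V.~Sidoravicius and O.~Zindy.
Universality and sharpness in activated random walks.
\emph{Ann. Henri Poincar\'e} 20 (2019), 1823--1835.

\bibitem[She10]{She10}
E.~Shellef.
Nonfixation for activated random walks.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 7 (2010), 137--149.

\bibitem[ST18]{ST18}
A.~Stauffer and L.~Taggi.
Critical density of activated random walks on transitive graphs.
\emph{Ann. Probab.} 46 (2018), 2190--2220.

\end{thebibliography}

\end{document}
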